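\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\oi}{[0,1]}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Luk}{\L ukasiewicz}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Bernoulli substitutions are dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
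An invertible substitution over $n$ variables in \Luk\ logic acts on the $n$-cube as a piecewise-linear homeomorphism with integer coefficients. Ergodic examples were known only for even $n$. We prove that, for every $n\ge3$, each invertible substitution is a uniform limit of substitutions isomorphic to Bernoulli shifts, and is a product of two of them. The same proof yields a piecewise-linear form of the Oxtoby--Ulam theorem: on every closed connected PL manifold of dimension at least $2$, the Bernoulli maps are dense among the volume-preserving PL homeomorphisms.
\end{abstract}

\keywords{\Luk\ logic, substitution, Bernoulli property, piecewise-linear homeomorphism}

\thanks{\emph{2020 Math.~Subj.~Class.}: 03B50; 06D35; 37A25; 37D25}

\maketitle

\section{Preliminaries}

Let $\Free_n$ be the free MV-algebra over $n\ge1$ generators, i.e., the algebra of $n$-variable formulas of \Luk\ logic modulo equivalence. Its elements are the continuous piecewise-linear (PL) functions $\oi^n\to\oi$ with integer coefficients~\cite{McN}. A \newword{substitution} is an endomorphism $\sigma$ of $\Free_n$, and its \newword{dual} is the selfmap of the cube with components $\sigma(x_1),\ldots,\sigma(x_n)$. The duals of the automorphisms are the \newword{McNaughton homeomorphisms}, namely the PL homeomorphisms whose affine pieces lie in $\GL_n(\Zbb)\ltimes\Zbb^n$. They preserve the Lebesgue measure $\lambda$ and the denominators of rational points.

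Panti~\cite{Generic} calls $\sigma$ \newword{generic} if almost every prime filter has a dense orbit. The truth of an identity can then be tested along one orbit, chosen at random. For an automorphism, the action on the prime filters is measure-theoretically the action on the cube~\cite[Remark~2.3 and Theorem~3.1]{Generic}. We call an automorphism, or its dual, \newword{Bernoulli} if this action is isomorphic to a two-sided Bernoulli shift. Bernoulli automorphisms are mixing, hence ergodic, hence generic.

The generic substitutions over one variable are classified in~\cite[Theorem~3.3]{Generic}, and none is invertible. An explicit family of Bernoulli automorphisms of $\Free_2$ is constructed in~\cite{Bernoulli}, and direct products give examples for all even~$n$ \cite[Corollary~6.7]{Dynamical}; see also~\cite[5.5]{Product}. For odd $n$, as far as we know, not even an ergodic automorphism has been found. We shall prove that, as soon as $n\ge3$, there are Bernoulli automorphisms next to every automorphism.

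\begin{theorem}\label{cube}
Let $n\ge3$, let $\Hcal$ be a finite set of McNaughton homeomorphisms of $\oi^n$, and let $\varepsilon>0$. There is a McNaughton homeomorphism $g$, moving each point by less than $\varepsilon$, such that $h\circ g$ is Bernoulli for every $h\in\Hcal$.
\end{theorem}

\begin{corollary}
$\Free_n$ has a generic automorphism iff it has a Bernoulli one iff $n\ge2$. If $n\ge3$, then every automorphism of $\Free_n$:
\begin{itemize}
\item[(i)] is a uniform limit of Bernoulli automorphisms;
\item[(ii)] agrees, for any given $d$, with some Bernoulli automorphism at all valuations of denominator $\le d$;
\item[(iii)] is the product of two Bernoulli automorphisms.
\end{itemize}
\end{corollary}
\begin{proof}
The first statement and (i) follow from the theorem and the results just quoted. The map $g$ permutes the finitely many points of denominator $\le d$, and therefore fixes them when $\varepsilon$ is small; this gives (ii). For (iii) take $\Hcal=\{h,\mathrm{id}\}$ and write $h=(hg)g^{-1}$.
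\end{proof}

Our construction is local, and we carry it out on manifolds.

\begin{definition}
A \newword{measured manifold} is a compact connected PL $n$-manifold $M$ with a finite atlas of PL charts, onto open subsets of $\Rbb^n$ or (\newword{boundary charts}) of $\{x_n\ge0\}$, such that:
\begin{enumerate}
\item the transition maps preserve Lebesgue measure;
\item there is a PL function $\eta\ge0$ on $M$, the \newword{height}, which vanishes exactly on $\partial M$ and equals $x_n$ in every boundary chart.
\end{enumerate}
The charts determine a probability measure $\lambda$ on $M$ and an $(n-1)$-dimensional measure on $\partial M$. A PL homeomorphism is \newword{admissible} if it preserves both. It is \newword{elementary} if it is admissible, is supported in one chart, and has integer coefficients in that chart.
\end{definition}

\begin{theorem}\label{main}
Let $M$ be a measured manifold of dimension $n\ge3$, or of dimension $2$ without boundary. Let $\Hcal$ be a finite set of admissible homeomorphisms, and let $\varepsilon>0$. There is a product $g$ of elementary homeomorphisms, moving each point by less than $\varepsilon$, such that for every $h\in\Hcal$ the map $h\circ g$ is Bernoulli, with one positive and $n-1$ negative Lyapunov exponents.
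\end{theorem}

\begin{example}\label{examples}
\begin{enumerate}
\item On the cube let $\eta=\min_i\min(x_i,1-x_i)$. Up to a symmetry, a boundary point has $x_1=\cdots=x_m=0$ and its other coordinates in $(0,1)$. Near it we use the chart
$$
\bigl(x_2-x_1,\ldots,x_m-x_1,\,x_{m+1},\ldots,x_n,\,\min(x_1,\ldots,x_m)\bigr),
$$
whose pieces are unimodular. McNaughton homeomorphisms are admissible, and elementary homeomorphisms are McNaughton. Hence Theorem~\ref{main} implies Theorem~\ref{cube}.
\item Let a compact connected PL manifold $M$ carry a \newword{simplicial measure}, i.e., one that is a positive multiple of Lebesgue measure on each $n$-simplex of a triangulation. By~\cite[Theorem~3]{Kuperberg}, such a measure is locally PL equivalent to Lebesgue measure, and any two of the same mass are PL equivalent. If $M$ is closed, it is therefore a measured manifold, with $\eta=1$. So \emph{on a closed connected PL manifold of dimension $\ge2$ the Bernoulli maps are uniformly dense among the volume-preserving PL homeomorphisms}. If $\partial M\neq\emptyset$, we may take the measure to be a product on a collar, and use the collar coordinate as the height. For $n\ge3$ the theorem then applies, in particular, to all volume-preserving PL homeomorphisms that fix $\partial M$ pointwise.
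\end{enumerate}
\end{example}

Oxtoby and Ulam~\cite{OU} proved that ergodic maps are dense among the measure-preserving homeomorphisms of the cube. They use Baire category, a method which is not available in the countable group of McNaughton homeomorphisms. Smooth Bernoulli maps exist on all compact manifolds of dimension $\ge2$ \cite{Katok}, \cite{BFK}, \cite{DP}, but they are obtained by transplanting special models, whereas we have to cope with the unknown dynamics of~$h$.

The map $g$ will be a product of commutators of steep shears. Producing hyperbolicity from transverse shears is the idea behind linked twist maps~\cite{BE}, \cite{Woj}, \cite{Bernoulli}; nonmonotone PL shears of the $2$-torus are studied in~\cite{MSW}, \cite{ELM}. Taking commutators in order to shrink supports is a standard device in transformation groups. We will show that $hg$ stretches certain segments and spreads them over $M$, and that enough points have large stable discs of codimension one. The conclusion is Hopf's argument, in the form used for mostly contracting diffeomorphisms in~\cite{BV}, \cite{Dolgopyat}.

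Besides elementary ergodic theory we need two published results.
\begin{itemize}
\item[(KS)] \emph{Let $F$ be a $\lambda$-preserving PL homeomorphism of $M$. If its Lyapunov exponents are almost everywhere nonzero and all $F^m$, $m\ge1$, are ergodic, then $F$ is Bernoulli.} This is contained in the spectral decomposition for maps with singularities~\cite[Part~II, \S13]{KS}; see~\cite{CH} for the step from the K-property to the Bernoulli property. The standing hypotheses of that theory hold because the singular set is a polyhedral hypersurface, $DF^{\pm1}$ is bounded, and $D^2F=0$.
\item[(B)] \emph{A weak limit of normalized Lebesgue measures on uniformly bounded convex open subsets of $\Rbb^n$ has convex support, and is equivalent to the Lebesgue measure of the appropriate dimension on that support.} Indeed, such a limit is log-concave, and Borell's description of log-concave measures applies~\cite{Borell1}, \cite{Borell2}.
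\end{itemize}

Our maps will depend on an integer $k$, which is the last parameter to be chosen. All statements are meant for large $k$. The letters $c,C$ denote positive constants independent of $k$, whose values may change from line to line. Angles are angles between lines, and $\abs{\gamma}$ is the length of the segment~$\gamma$.

\section{Commutators of shears}

In this section we work in $\Rbb^n$. Given an integer $Q\ge2$, let $a=1/(Q+1)$, and let $\tau$ be the odd $1$-periodic function such that
$$
\tau(t)=\min_{1\le q\le Q}\dist(qt,\Zbb)\qquad\text{for }0\le t\le1/2.
$$
It is continuous and PL, with integer coefficients and nonzero slopes. We have $\tau(t)=t$ on $[-a,a]$, and $\abs{\tau}\le a$ by Dirichlet's approximation theorem.

\begin{definition}
The data for a \newword{block} are a closed ball $K=B(o,R)$, the \newword{core}; two vectors $u,w\in\Zbb^n$ at an angle $\ge\pi/3$, the \newword{directions}; an \newword{amplitude} $a$ as above, with $a\abs{u},a\abs{w}<R$; and two functions $\alpha=\min_i\alpha_i$, $\beta=\min_j\beta_j$, each the minimum of finitely many affine functions with integer coefficients. We require that:
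\begin{enumerate}
\item $d\alpha_i(u)=0$ and $d\alpha_i(w)\neq0$ for every $i$;
\item $\alpha=\alpha_0>0$ on $K$, and $\alpha<0$ at distance $\ge2R$ from the line $o+\Rbb u$;
\item the same holds for $\beta$, with $u$ and $w$ exchanged.
\end{enumerate}
The $d\alpha_i$ and $d\beta_j$ are the \newword{forms} of the block. Writing $\alpha^+=\max(\alpha,0)$, we set
$$
A(x)=x+\tau\bigl(k\alpha^+(x)\bigr)u,\qquad
B(x)=x+\tau\bigl(k\beta^+(x)\bigr)w.
$$
The block itself is the map $G=B^{-1}A^{-1}BA$, and $A,B,A^{-1},B^{-1}$ are its four \newword{letters}.
\end{definition}

Since $\alpha$ is constant along $u$, we obtain $A^{-1}$ by changing the sign of $\tau$. Thus the letters are volume-preserving PL homeomorphisms with integer coefficients.

\begin{remark}\label{choice}
Given $K$, $u$, and finitely many vectors not parallel to $u$, we can choose $\alpha$ so that no $d\alpha_i$ vanishes on any of these vectors. Indeed, take in $\Rbb^n/\Rbb u$ a rational polytope with generic facets, lying strictly between the projections of $K$ and of $B(o,2R)$. Let $\alpha_0$ be a generic integer affine function on this quotient, positive on $K$, and let the other $\alpha_i$ be large multiples of the functions defining the facets.
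\end{remark}

The letter $A^{\pm1}$ is \newword{active} at the points where $\alpha>0$, and $B^{\pm1}$ where $\beta>0$. Follow a point $x$ through the four letters. If the second letter is inactive, the first three cancel and $Gx=B^{-1}x$. If the second is active and the third is not, the last three cancel and $Gx=Ax$. An active letter that is not cancelled in this way \newword{survives}. In all cases the surviving letters alternate between $A^{\pm1}$ and $B^{\pm1}$.

Consider the concave PL functions
$$
\alpha^*(x)=\max_{\abs{t}\le a}\alpha(x+tw),\qquad
\beta^*(x)=\max_{\abs{t}\le a}\beta(x+tu).
$$
By the cancellations above, $G$ fixes every point at which $\alpha^*\le0$ or $\beta^*\le0$. Hence $G$ is supported in a compact subset, independent of $k$, of the interior of $B(o,6R)$. Let $\Sigma_G$ be the set of points of $B(o,6R)$ at which one of $\alpha,\beta,\alpha^*,\beta^*$ vanishes. It is closed, null, and independent of~$k$.

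A family of vectors $v$, possibly depending on $k$, is \newword{transverse} to a form $\xi$ if $\abs{\xi(v)}\ge c\abs{v}$, and transverse to a block if it is so to all its forms. We use the same words for segments. For an invertible matrix $L$, let $N(L,v)$ be the norm of the induced map $\Rbb^n/\Rbb v\to\Rbb^n/\Rbb Lv$. Note that $N(L'L,v)\le N(L',Lv)N(L,v)$.

\begin{lemma}\label{block}
Let the vector $v$ and the segment $\gamma$ be transverse to $G$.
\begin{itemize}
\item[(i)] Follow $v$ from a point where the successive letters are locally affine. Each surviving letter lengthens the current vector by a factor $\ge ck$, brings it within an angle $C/k$ of the direction of the letter, and has $N\le C$. In particular $N(DG,v)\le C$.
\item[(ii)] $G$ maps some subsegment of $\gamma$ affinely onto a segment of length at least $c\min(\abs{\gamma},1/k)$. If the four letters are active all along $\gamma$, we may replace this bound with $c\min(k^4\abs{\gamma},1)$.
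\end{itemize}
\end{lemma}
\begin{proof}
The derivative of an active $A^{\pm1}$ is $z\mapsto z\pm k\tau'\xi(z)u$, where $\xi$ is some $d\alpha_i$ and $1\le\abs{\tau'}\le Q$. This gives the first two claims in (i), and shows that the outgoing vector is transverse to the $d\beta_j$. Each class modulo the incoming vector has a representative of comparable norm in $\ker\xi$, and the derivative fixes it; so $N\le C$. The same holds for $B^{\pm1}$, and (i) follows.

A letter is affine off a bounded number of hyperplanes and a bounded number of families of parallel hyperplanes spaced $\ge c/k$ apart. So a segment of length $s$, transverse to the forms of the letter, has a subsegment of length $\ge c\min(s,1/k)$ which the letter either fixes or stretches affinely by $\ge ck$. This proves the second bound in (ii).

For the first bound, assume $\abs{\gamma}\le1/k$, and take such a subsegment $\gamma_1$ for $A$. The convex set $\{\beta>0\}$ cuts $A\gamma_1$ in at most three parts. If the longest part lies outside that set, then $G=B^{-1}$ on a third of $\gamma_1$ and we are done. Otherwise $B$ is active and affine on some $\gamma_2\subseteq A\gamma_1$ of length $\ge c\abs{\gamma}$. Cut $B\gamma_2$ by $\{\alpha>0\}$. If the longest part lies outside, the last two letters take it back onto at least a third of $\gamma_2$. If it lies inside, no cancellation occurs on it, and we apply the preceding paragraph twice more.
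\end{proof}

Segments much longer than $1/k$ see entire periods of $\tau$, and so we can choose where they go. Let $k$ range over an infinite set. A \newword{sequence at $p$} is a sequence of segments $\gamma_k$ shrinking to the point $p$, with $k\abs{\gamma_k}\to\infty$. A map depending on $k$ \newword{carries} $(\gamma_k)$ to $(\gamma'_k)$ if, for large $k$, it maps a subsegment of $\gamma_k$ affinely onto~$\gamma'_k$.

\begin{lemma}\label{steer}
Let $(\gamma_k)$ be a sequence at $p$.
\begin{itemize}
\item[(i)] If it is transverse to the $d\alpha_i$ and $\alpha(p)>0$, then $A^{\pm1}$ carries it to segments converging to $p+[-a,a]u$. It also carries it to a sequence at $p+tu$, for any prescribed $\abs{t}\le a$. The analogous statement holds for~$B^{\pm1}$.
\item[(ii)] If it is transverse to $G$ and $p\notin\Sigma_G$, then $G$ carries it to a sequence at $p$.
\end{itemize}
\end{lemma}
\begin{proof}
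In (i) there is a subsegment on which $k\alpha$ is affine with range $m+[-a,a]$, for some integer $m$. Its image converges to $p+[-a,a]u$, and we can select in it a piece of length $k^{-1/2}$ near $p+tu$.

In (ii), $G$ is the identity near $p$ if $p\notin B(o,6R)$, if $\alpha^*(p)<0$, if $\beta^*(p)<0$, or if $\alpha(p)$ and $\beta(p)$ are both negative. In the remaining cases we use (i) at each active letter. If $\alpha(p),\beta(p)>0$, we prescribe four displacements equal to $0$. If $\alpha(p)>0>\beta(p)$, we choose $\abs{t}\le a$ with $\beta(p+tu)>0$ and prescribe $t,0,-t$ for the first three letters; the fourth is inactive. If $\alpha(p)<0<\beta(p)$, the first letter is inactive, and we prescribe $t,0,-t$ for the others, where $\alpha(p+tw)>0$.
\end{proof}

A block contracts in one direction. By aligning several blocks we can make them contract in all the directions normal to~$v$.

\begin{lemma}\label{chain}
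Let a ball $K$, finitely many linear hyperplanes, and finitely many nonzero vectors be given. There is a composition $\Gamma$ of $5(n-1)$ blocks with core $K$, and with amplitudes as small as we please, such that:
\begin{itemize}
\item[(i)] its directions lie in none of the hyperplanes;
\item[(ii)] the forms of each block vanish neither on the given vectors nor on the directions of the earlier blocks;
\item[(iii)] $N(D\Gamma(x),v)\le Ck^{-5}$, whenever $v$ is transverse to the first block, the successive letters keep $x$ in the interior of $K$, and they are locally affine along the way.
\end{itemize}
\end{lemma}
\begin{proof}
It is enough to obtain the bound $C/k$ with $n-1$ blocks, and to repeat the construction five times. Number the letters $1,\ldots,m$ in order of application. Let $u_i$ be the direction of the $i$th letter, and $\xi_i$ its form on $K$. Set
$$
V_1=\ker\xi_1,\qquad V_{i+1}=(V_i+\Rbb u_i)\cap\ker\xi_{i+1}.
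$$
Thus $V_{i+1}$ is the projection of $V_i$ to $\ker\xi_{i+1}$ along $u_i$. Its dimension is at most that of $V_i$, and is smaller if $u_i\in V_i$, as happens for $i=1$.

We choose the blocks in order, with generic directions and with forms as in Remark~\ref{choice}, subject to one constraint. Suppose that a block begins with the letter $i>1$. If the rational subspace $V_{i-1}+\Rbb u_{i-1}$ is a line, then $V_i=0$. Otherwise we take $u_i$ in that subspace, so that $u_i\in V_i$. The subspace has dimension $\ge2$ and contains $u_{i-1}$, so $u_i$ can still avoid the given hyperplanes and any finite set of lines. This ensures (i) and (ii). Each block lowers the dimension unless it is already $0$, whence $V_m=0$.

Represent a class of norm $1$ modulo $v$ by $z_1\in\ker\xi_1$, with $\abs{z_1}\le C$. Let $v_i$ be the image of $v$ under the first $i$ letters. The derivative of the $i$th letter fixes $z_i\in\ker\xi_i$, and the same class modulo $v_i$ is represented by the projection $z_{i+1}$ of $z_i$ to $\ker\xi_{i+1}$ along $v_i$. By Lemma~\ref{block} this projection differs by $O(1/k)$ from the one along $u_i$. Since $V_m=0$, we get $\abs{z_m}\le C/k$.
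\end{proof}

\section{The perturbation}

Let $M,\Hcal,\varepsilon$ be as in Theorem~\ref{main}, and let $d$ be a polyhedral metric on $M$. Fix a triangulation each of whose $n$-simplexes lies in a chart that is affine on it, and use these charts as coordinates. Tangent vectors are then elements of $\Rbb^n$, and the derivative of a PL map takes finitely many values. Segments in $M$ are understood to lie in one simplex. Passing to or from a chart, or applying a fixed PL map, cuts a segment in a bounded number of pieces and changes lengths by bounded factors; we tacitly keep the longest piece.

Near $\partial M$ our blocks will preserve the height, so we need some other means of gaining it. A \newword{ramp} for $h$ is an $n$-simplex $P$ on which $h$ and $\eta$ are affine, which meets $\partial M$ in a face of dimension $n-2$, and on which $\eta\circ h\ge\frac32\eta$.

\begin{lemma}\label{ramp}
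There is a product $g_0$ of elementary homeomorphisms, arbitrarily close to the identity, such that the maps $hg_0$, $h\in\Hcal$, have a common ramp at each component of $\partial M$.
\end{lemma}
\begin{proof}
An admissible map preserves $\eta$ near every boundary point around which it is affine. So we can choose in the given component a point $o$, rational in some boundary chart, near which all $h\in\Hcal$ preserve $\eta$. Since $n\ge3$, a unimodular change of the first $n-1$ coordinates makes $x_1(o)=0$. Let $\Phi$ act on the half-plane of the coordinates $(x_1,x_n)$, leaving the others unchanged, by mapping linearly the cones of the first of the following unimodular fans to those of the second:
$$
(1,0),(1,1),(1,2),(0,1),(-1,0);\qquad
(1,0),(2,1),(1,1),(0,1),(-1,0).
$$
Then $\Phi$ fixes the boundary pointwise, and preserves $\eta$ near each boundary point outside $L=\{x_1=x_n=0\}$. Moreover, $\eta\circ\Phi\le\frac23\eta$ on a polyhedral wedge $\Omega$ with edge $L$, around the direction $(1,2)$.

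Take a small block $G$ centered at $o$, with $u=e_1$ and $w=e_2$. Apply Lemma~\ref{steer}(i) to segments through $o$ parallel to $e_2$, with displacements $t,0,0,0$ for a small $t\ne0$. We see that, for a suitable fixed value of its parameter, $G$ moves some $o'\in L$ off $L$. Put $g_0=\Phi^{-1}G^{-1}\Phi$. For $z\in\Omega$ near $o'$ we have
$$
\eta(g_0^{-1}z)=\eta(G\Phi z)=\eta(\Phi z)\le\tfrac23\eta(z).
$$
Hence a fine triangulation of the counterimage of this part of $\Omega$ contains a ramp for all $hg_0$. We do this at every component, with disjoint small supports.
\end{proof}

Replacing $\Hcal$ with $\Hcal g_0$, we assume that these ramps exist. Let $\Tcal$ be a subdivision of our triangulation on whose simplexes $\eta$, $h$ and $\eta\circ h$ are affine, for all $h\in\Hcal$, and which contains a common ramp $P$ at each boundary component. Choose a \newword{ramp point} $q$ in the relative interior of $P\cap\partial M$. In the chart of $P$ there are affine functions $s_1,s_2$, multiples of two barycentric coordinates, such that
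\begin{equation}\label{wedge}
\eta=s_1+s_2,\qquad P=\{s_1\ge0,\ s_2\ge0\}\quad\text{in an open neighborhood $O_q$ of $q$.}
\end{equation}

We transfer blocks to $M$ through charts that contain $B(o,6R)$, or its upper half. An \newword{interior block} has this ball in the interior of $M$. A \newword{boundary block} has $o\in\partial M$ and directions in $\{x_n=0\}$, so it preserves $\eta$. Both are elementary homeomorphisms. On $M$, the directions and forms of a block are the finitely many vectors and forms obtained from the original ones through the derivatives of the chart on that ball.

A \newword{unit} is a composition of $n+1$ blocks with the same chart and core. We require that the directions of the last $n$ blocks span $\Rbb^n$ for an interior unit, and $\{x_n=0\}$ for a boundary unit. The \newword{inner ball} of a unit, or of $\Gamma$, is the open ball with the same center as the core and half its radius.

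Fix a point $p_*$ interior to an $n$-simplex of $\Tcal$. The map $g$ consists of two \newword{rounds} of blocks, applied in the following order:
\begin{enumerate}
\item a map $\Gamma$ as in Lemma~\ref{chain}, centered at $p_*$ and supported in that simplex; then interior units; then boundary units;
\item further interior units; further boundary units; and the \newword{final blocks}.
\end{enumerate}
There is one final block centered at each ramp point (in the chart of the ramp), and one at each point of $\{h^{-1}p_*:h\in\Hcal\}$. Their balls $B(o,6R)$ are pairwise disjoint. All blocks share the parameter $k$, and $\Sigma$ denotes the union of the sets~$\Sigma_G$.

\begin{proposition}\label{data}
We can choose the blocks, positive numbers $y_1,\rho,\rho',\delta$, and a connected open set $W$ in such a way that the following hold for all $h\in\Hcal$.
\begin{itemize}
\item[(C1)] If the block $G$ precedes $G'$, no form of $G'$ vanishes on a direction of $G$. If $G$ is in the second round and $G'$ in the first, no form of $G'$ vanishes on the image of a direction of $G$ under a value of $Dh$.
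\item[(C2)] No direction is parallel to a face of $\Tcal$ of codimension $\ge2$.
\item[(C3)] $W$ contains $p_*$, $h^{-1}p_*$ and $\{\eta\ge y_1/2\}$, and $\lambda(W)>1/2$. In each round the inner balls of the interior units cover $\overline W$, and those of the boundary units cover $\{\eta\le2y_1\}$.
\item[(C4)] A point that begins a round in the inner ball of one of its units, or of $\Gamma$, stays in a compact part of the interior of the core while the letters of that unit act, even if their displacements are replaced by arbitrary ones within the amplitudes. The initial products of blocks in $g$ move points by less than $\varepsilon$, change $\eta$ by at most $\eta/100$, and preserve $\eta$ on a fixed neighborhood of~$\partial M$.
\item[(C5)] Let $p$ be in the core of an interior unit, and $d(p,p')<\rho'$. Then $p'=p+\sum t_iu_i$, where $u_i$ ranges over the directions of the letters of the last $n$ blocks, and the $t_i$ are within the amplitudes. The same holds for a boundary unit if $d(p,p')<\rho$ and $\eta(p')=\eta(p)$.
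\item[(C6)] For $0\le y\le2y_1$, each point of height $y$ is within $\delta$ of $\partial M$, and each point of $\partial M$ is within $\delta$ of
$$
Z_y=\{p:\eta(p)=y,\ p\notin\Sigma,\ hp\notin\Sigma,\ \eta\circ h=\eta\text{ near }p\}.
$$
We have $(\ell+2)\delta<\rho$, for a Lipschitz constant $\ell$ of $h$. If $p$ is within $\delta$ of a ramp point $q$, then $p$ is interior to the core of the final block at $q$ and, with the data of that block, $p+(-a,a)w$ crosses $\{s_1=s_2\}$ transversally inside~$O_q$.
\end{itemize}
\end{proposition}
\begin{proof}
Only the order of the choices needs attention. If $\partial M=\emptyset$ we take $\eta=1$, $y_1=1/4$, $W=M$, and skip the first two steps.

First come the boundary blocks. Choose the cores so that the inner balls of each round cover $\partial M$. Choose all the directions, one at a time, in the hyperplane $\{x_n=0\}$ and outside finitely many subspaces of dimension $\le n-2$. Since $n\ge3$, these subspaces may include lines. So we obtain (C2), and the nonparallelism that Remark~\ref{choice} requires for (C1). Then choose the functions $\alpha,\beta$, and amplitudes so small that the boundary blocks meet (C4) with room to spare. This determines $\rho$.

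Next choose $\delta$ as in the last two sentences of (C6). This is possible because (C2) and \eqref{wedge} give $ds_1(w)=-ds_2(w)\ne0$. Take $y_1$ so small that $\{\eta\le2y_1\}$ is covered as in (C3) and lies within $\delta$ of $\partial M$. We also ask that each level $\{\eta=y\}$, $y\le2y_1$, meet the core of every boundary block, and pass at distance $<\delta$ from every point of $\partial M$ through points near which all $h$ preserve $\eta$. The last request can be met because such points are dense in $\partial M$.

Now choose $W$ with compact closure in the interior of $M$, and the cores of the interior blocks. Choose these blocks one at a time, with directions outside finitely many hyperplanes and forms as in Remark~\ref{choice}, so as to maintain (C1) and (C2). We treat $\Gamma$ last, by Lemma~\ref{chain}. Among the hyperplanes we include the kernels of the nonzero values of $d\eta$. Finally take the interior amplitudes so small that (C4) holds; recall that in each round the interior units precede the boundary ones. This determines~$\rho'$.

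To finish the proof of (C6) it suffices to show that $\Sigma$ is nowhere dense in each level $y\le2y_1$. For a boundary block, the functions $\alpha,\beta,\alpha^*,\beta^*$ are concave and somewhere positive on the level, so their zero sets are nowhere dense in it. For an interior block, $\Sigma_G$ lies in finitely many hyperplanes, each parallel to $u$ or to $w$, and these vectors are not tangent to the level.
\end{proof}

From now on we fix $h\in\Hcal$ and write $F=h\circ g$. Since $\Hcal$ is finite, Theorem~\ref{main} will be proved once we show that $F$ has the stated properties for all large~$k$.

\section{Unstable segments}

A point is \newword{regular} if its full orbit, followed letter by letter, avoids the faces of $\Tcal$ and the sets where a chart or a letter fails to be affine. Almost every point is regular. One application of $F$ is a \newword{cycle}. Its \newword{stages} are the moments before and after each block and, for a point starting in the inner ball of $\Gamma$, also those between two letters of~$\Gamma$.

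Consider the images under the values of $Dh$ of the directions of the second round. By (C1) there is $\vartheta>0$ such that all vectors within an angle $2\vartheta$ of one of these images are transverse to the blocks of the first round. A nonzero vector is \newword{standard} if its angle with one of these images is $\le\vartheta$.

\begin{lemma}\label{cones}
Let $v$ be a standard vector at a regular point.
\begin{itemize}
\item[(i)] The image of $v$ is transverse to each block on arrival, and $Dg(v)$ is within an angle $C/k$ of a direction of the second round. Moreover, $DF(v)$ is standard and $\abs{DF(v)}\ge2\abs{v}$.
\item[(ii)] At any stage, a vector within an angle $c$ of the image of $v$ is made standard by the rest of the cycle.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{block} a block either leaves the point and the vector unchanged, or lengthens the vector by $\ge ck$ and brings it within $C/k$ of one of its directions. In the second case (C1) makes it transverse to all later blocks. By (C3) and (C4) the second case occurs in each round, and (i) follows. The vector in (ii) is transverse to the next surviving letter, so the same argument applies to it. If no surviving letter is left, it is within $c+C/k$ of a direction of the second round, and $Dh$ makes it standard.
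\end{proof}

A segment is \newword{standard} if it has a standard direction and almost all its points are regular. Subsegments of standard segments are standard, and so are their images under $F$ when $F$ is affine on them. A segment is \newword{long} if its length is $\ge k^{-2}$.

\begin{lemma}\label{growth}
Fix $c_0>0$, and let $k$ be large. If $\gamma$ is standard, $\eta\ge y>0$ on $\gamma$, and $\abs{\gamma}\ge c_0y$, then some $F^t\gamma$, $t\ge0$, contains a long standard segment on which $\eta\ge y$.
\end{lemma}
\begin{proof}
Assume $\abs{\gamma}<k^{-2}$. It suffices to find in $F\gamma$ a standard segment twice as long, with $\eta\ge y$. The segment $\gamma$ lies in the inner ball of a unit of the first round. By Lemma~\ref{block}(ii), $g$ maps a subsegment affinely onto some $\gamma'$, contained in a simplex $P$ of $\Tcal$, with
$$
\abs{\gamma'}\ge c\min(k^4\abs{\gamma},1/k)\ge ck\abs{\gamma}.
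$$
Since $y\le k^{-2}/c_0$ is small, $g$ maps $\{\eta<y\}$ onto itself, and so $\eta\ge y$ on $\gamma'$.

If $P$ misses $\partial M$, then $\eta\circ h\ge c\ge y$ on $P$. If $P$ meets $\partial M$ in a facet, then $\eta\circ h=\eta$ on $P$ by admissibility. Otherwise $Z=P\cap\partial M$ is a face of codimension $\ge2$, and $\eta\circ h\ge c\dist(\cdot,Z)$ on $P$. By (C2) and Lemma~\ref{cones}, $\gamma'$ makes an angle $\ge c$ with $Z$. Hence the part of $\gamma'$ where $\eta\circ h<y$ is an interval of length $\le Cy\le C\abs{\gamma}/c_0$, which we discard. In all cases we obtain a segment of length $\ge ck\abs{\gamma}$.
\end{proof}

\begin{lemma}\label{hopf}
Suppose that $F^m$ is not ergodic. Then there are a continuous function $f$, a number $b$, and standard segments $\gamma,\gamma'$ such that
$$
f^+=\limsup_{T\to\infty}\frac1T\sum_{0\le t<T}f\circ F^{mt}
$$
is $<b$ at almost every point of $\gamma$, and $>b$ at almost every point of $\gamma'$.
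\end{lemma}
\begin{proof}
Choose $f$ and $b$ so that $\{f^+<b\}$ and $\{f^+>b\}$ have positive measure, and define $f^-$ in the same way from $F^{-m}$. Partition $M$, up to a nullset, into finitely many open convex polytopes on which $F^{-1}$ is affine. Let $Y$ be the set of regular $x$ such that $f^+(x)=f^-(x)$ and, for some $r(x)>0$ and all $t\ge0$, the distance of $F^{-t}x$ from the boundaries of the polytopes exceeds $r(x)2^{-t}$. By the Birkhoff theorem and the Borel--Cantelli lemma, $\lambda(Y)=1$.

For $x\in Y$, let $K_t(x)$ be the set of points $z$ such that $F^{-i}z$ and $F^{-i}x$ lie in the same polytope for $0\le i\le t$. It is open and convex; put $K(x)=\bigcap_tK_t(x)$. Push a standard vector forward from $F^{-t}x$ to $x$, normalize, and take a limit point as $t\to\infty$. By Lemma~\ref{cones} we get a standard unit vector $v$ with $\abs{DF^{-t}(v)}\le2^{-t}$ for all $t\ge0$. It follows that $K(x)$ contains a segment parallel to $v$. Also, $f^-$ is constant on every segment in $K(x)$ parallel to~$v$.

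By martingale convergence, for almost every $x$ the conditional measure $\nu_x$ of $\lambda$ on $K(x)$ is the weak limit of the normalized Lebesgue measures on the $K_t(x)$. Its support is the entire closure of $K(x)$. Indeed, the homothety of ratio $s<1$ centered at a point of $K(x)$ maps each $K_t(x)$ onto a subset of relative measure $s^n$. By (B), $\nu_x$ is equivalent to Lebesgue measure on $K(x)$.

Choose such an $x\in Y$ with $\nu_x(Y)=1$ and $\nu_x\{f^+<b\}>0$. By the Fubini theorem, $K(x)$ contains a segment $\gamma$ parallel to $v$ which lies almost entirely in $Y$ and meets $Y\cap\{f^+<b\}$. Then $f^+=f^-<b$ almost everywhere on $\gamma$. We obtain $\gamma'$ in the same way.
\end{proof}

\section{Spreading the segments}

In this section $k$ ranges over an infinite set, and we pass to subsequences freely. Note that $h$ carries a sequence at $p$ to a sequence at $hp$.

\begin{lemma}\label{move}
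\begin{itemize}
\item[(i)] Let $p,p'\notin\Sigma$. Assume that $p=p'$; or that $p\in W$ and $d(p,p')<\rho'$; or that $\eta(p)=\eta(p')\le2y_1$ and $d(p,p')<\rho$. Then $g$ carries every standard sequence at $p$ to a sequence at $p'$.
\item[(ii)] If moreover $p'$ is interior to the core of a final block, then $g$ also carries the sequence to segments converging to $p'+[-a,a]w$, in the chart and with the data of that block.
\item[(iii)] Let long standard segments shrink to a point $p_0$ in the inner ball of a unit of the first round. Along a subsequence, there is $p_1$ with $\abs{\eta(p_1)-\eta(p_0)}\le\eta(p_0)/100$ such that $g$ carries them to a sequence at any $p'\notin\Sigma$ satisfying $d(p_1,p')<\rho'$, if the unit is interior, or $d(p_1,p')<\rho$ and $\eta(p')=\eta(p_1)$, if it is a boundary unit.
\end{itemize}
\end{lemma}
\begin{proof}
Lemma~\ref{cones} provides the transversality needed in Lemma~\ref{steer}. In (i) we stay at $p$, by Lemma~\ref{steer}(ii), until we reach a unit of the appropriate kind whose inner ball contains $p$. There we move to $p'$ by (C4), (C5) and Lemma~\ref{steer}(i), and afterwards we stay at $p'$. For (ii) we prescribe zero displacements for the first three letters of the final block, and keep the whole segment produced by the fourth. In (iii), Lemma~\ref{block}(ii) gives segments of length $\ge ck^{-2}$ at the entrance of the unit, and of length $\ge c$ after its first block. Along a subsequence these contain a sequence at some point $p_1$, and we go on as in~(i).
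\end{proof}

Let now a standard segment $\gamma_k$ be given for each $k$. A \newword{descendant} of $\gamma_k$ is a standard segment contained in some $F^t\gamma_k$, $t\ge0$. We first move away from the boundary.

\begin{lemma}\label{escape}
For large $k$, some long descendant of $\gamma_k$ lies in $\{\eta\ge0.9\,y_1\}$.
\end{lemma}
\begin{proof}
Let $y(k)$ be the supremum of $\min_\gamma\eta$ over all long descendants $\gamma$. A standard segment is not contained in $\partial M$, so Lemma~\ref{growth} shows that long descendants exist and that $y(k)>0$. Assume by contradiction that $y(k)<y_1$ for infinitely many $k$.

Take descendants of length $k^{-2}$ on which $\eta\ge0.99\,y(k)$. We may assume that they shrink to a point $p_0$, and then $\eta(p_0)\le y_1$. Apply Lemma~\ref{move}(iii) with a boundary unit, and let $y=\eta(p_1)\le2y_1$. Choose $z_0\in\partial M$ within $\delta$ of $p_1$, and let $q$ be the ramp point in the component of $z_0$.

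Since $h$ preserves a measure of full support on $\partial M$, its recurrent points are dense there. Hence any two nearby points of $\partial M$, and therefore any two points of one component, are joined by a $\delta$-pseudo-orbit. So we have $z_0,z_1,\ldots,z_T=q$ in $\partial M$, with $T\ge1$ and $d(hz_j,z_{j+1})<\delta$. By (C6) there are points $p'_j\in Z_y$ within $\delta$ of $z_j$, and they satisfy
$$
d(p_1,p'_0)<\rho,\qquad d(hp'_j,p'_{j+1})<\rho.
$$
Using Lemma~\ref{move}, we carry our segments to $p'_0,hp'_0,p'_1,hp'_1,\ldots,p'_T$ in turn. In the last application of $g$ we use part (ii) of that lemma, and obtain segments $\omega_k$ converging to $p'_T+[-a,a]w$.

We claim that $\eta\ge0.9\,y(k)$ on $\omega_k$. If $y=0$, all the maps involved preserve $\eta$ on the pieces that we kept. If $y>0$, then $\eta$ tends to $y$ on $\omega_k$, and $y\ge0.99^2\limsup y(k)$. This proves the claim.

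By (C6), $\omega_k$ contains a point $x_k$ where $s_1=s_2=\eta(x_k)/2$, and the $x_k$ tend to a point of $O_q$ interior to the limit segment. By \eqref{wedge}, $\omega_k$ has a piece of length $\ge c\,\eta(x_k)\ge c\,y(k)$ inside the ramp. The image of this piece under $h$ is a descendant of length $\ge c\,y(k)$ on which $\eta\ge1.35\,y(k)$. Lemma~\ref{growth} turns it into a long descendant with the same bound on $\eta$, against the definition of~$y(k)$.
\end{proof}

Fix a small open ball $V$ near $p_*$ with the following properties. Its closure lies in $W\setminus\Sigma$ and in the inner ball of $\Gamma$. The set $h^{-1}\overline V$ lies in $W$ and in the interior of the core of a final block. Both $h$ and the chart of that block are affine near $h^{-1}\overline V$. Let $e$ be the image, under these affine maps, of the direction $w$ of that block. All vectors within an angle $\vartheta$ of $e$ are standard.

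\begin{proposition}\label{spread}
Let $p\in\overline V$, let $J$ be a sufficiently short segment centered at $p$ and parallel to $e$, and let $\delta'>0$ be sufficiently small. Let $\Rcal$ be the set of standard segments whose endpoints are within $\delta'$ of those of $J$. Then, for all $k$ in a subsequence, $F^t\gamma_k$ contains a member of $\Rcal$ for every $t$ larger than some $t(k)$.
\end{proposition}
\begin{proof}
Let $X$ be the set of points that are recurrent under $h^{-1}$ and whose $h$-orbit avoids $\Sigma$. It is $h$-invariant and has full measure. Write $x\to_t x'$ if $F^t$ carries every standard sequence at $x$ to a sequence at $x'$. By Lemma~\ref{move}(i),
\begin{equation}\label{arrow}
x\in W\setminus\Sigma,\quad x'\in X,\quad t\ge1,\quad d(x,h^{-t}x')<\rho'\quad\Longrightarrow\quad x\to_t x'.
\end{equation}
So, if $x,x'\in X\cap W$ and $d(x,x')<\rho'$, recurrence gives a $t$ for which both $x\to_t x'$ and $x'\to_t x'$. Since $W$ is connected, any two points of $X\cap W$ are joined by an arrow.

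Let $\varpi$ be the g.c.d.\ of the lengths of the loops at points of $X\cap W$. For $x\to_t x'$, the residue of $t$ modulo $\varpi$ depends only on the pair $(x,x')$, and is additive. We have just seen that it vanishes for close pairs, so it vanishes always. As $\lambda(W)>1/2$, there is $x\in X\cap W$ with $hx\in W$, and $x\to_1hx$. Therefore $\varpi=1$, and for any $x,x'\in X\cap W$ we have $x\to_t x'$ for all large~$t$.

By Lemma~\ref{move}(ii) we can fix $x_1\in X\cap W$, close to $h^{-1}p$, such that $F$ carries every standard sequence at $x_1$ to members of $\Rcal$. Fix also $x_0\in X\cap W$ and $t_0\ge1$ with $h^{-t_0}x_0$ within $\delta'$ of $p$. Any sequence of members of $\Rcal$ contains, along a subsequence, a sequence at a point $x$ within $C\delta'$ of $p$. Then $x\in W\setminus\Sigma$, and $x\to_{t_0}x_0$ by \eqref{arrow}. Going on from $x_0$ to $x_1$, we find $T$, independent of the sequence, such that both $F^T$ and $F^{T+1}$ carry the subsequence to members of $\Rcal$.

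It follows that, for all large $k$, the images under $F^T$ and under $F^{T+1}$ of \emph{every} member of $\Rcal$ contain a member of $\Rcal$; otherwise the exceptions would form a sequence contradicting the last paragraph. Every large integer is a sum of $T$'s and $(T+1)$'s, so it remains to find one descendant of $\gamma_k$ in $\Rcal$.

By Lemma~\ref{escape} we may assume that long descendants shrink to a point $p_0$ with $\eta(p_0)\ge0.9\,y_1$. Lemma~\ref{move}(iii), applied with an interior unit, gives a point $p_1\in W$. Choose $x\in X\cap W$ and $t\ge1$ with $d(p_1,h^{-t}x)<\rho'$. Then $F^t$ carries the descendants to a sequence at $x$. From there we reach $x_1$, and then~$\Rcal$.
\end{proof}

\section{Stable discs}

In the next lemma it is essential that the radius does not depend on $k$.

\begin{lemma}\label{discs}
There is $r>0$ such that, for every large $k$, the ball $V$ contains a set $\Lambda_k$ of positive measure with the following property. Each $x\in\Lambda_k$ is the center of a closed $(n-1)$-dimensional disc $\Delta(x)$ of radius $r$, parallel to a hyperplane $E(x)$, such that every $F^t$, $t\ge0$, is affine on a neighborhood of $\Delta(x)$, and $DF^t(x)$ contracts $E(x)$ exponentially.
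\end{lemma}
\begin{proof}
Let $\kappa=\lambda(V)/2$. Let $U$ be the set of $x$ such that, for some $t\ge1$, fewer than $\kappa t$ of the points $x,\ldots,F^{t-1}x$ lie in $V$. The maximal ergodic theorem, applied to $\kappa-1_V$, gives $\lambda(U\cap V)\le\kappa\lambda(U)$. Hence $\lambda(V\setminus U)\ge\kappa$.

Let $x\in V\setminus U$ be regular, and let $v$ be a standard vector at $x$. The kernel $H$ of a form of the first block contains no standard vector. Let $E(x)$ be a limit point of the hyperplanes $(DF^t(x))^{-1}H$. By Lemma~\ref{cones}, at every stage before time $t$ the image of the $t$th hyperplane makes an angle $\ge c$ with the image of $v$. The same is then true of $E(x)$ at all stages. So, if $L$ is the derivative from $x$ to any stage,
$$
\abs{Lz}\le C\,N(L,v)\abs{z}\qquad\text{for }z\in E(x).
$$
During the first passage through $\Gamma$ we have $N(L,v)\le C$, by Lemma~\ref{block}. Consider a later stage, in the cycle that starts at $F^tx$. By then at least $\max(1,\kappa t)$ passages through $\Gamma$ starting in $V$ have been completed, and Lemmas~\ref{block} and~\ref{chain} give
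\begin{equation}\label{contract}
N(L,v)\le C^{t+1}k^{-5\max(1,\kappa t)}\le Ck^{-4}(Ck^{-\kappa})^t\le Ck^{-4}2^{-t}.
\end{equation}
In particular $E(x)$ is contracted exponentially.

We now discard those $x$ for which some image of the disc, computed with the derivatives along the orbit of $x$, meets a singularity. Consider a letter, say $A$, in the first passage through $\Gamma$. For small $r$ the disc arrives inside the core, where $\alpha=\alpha_0$. A radius $z$ of the arriving disc and its image $z+k\tau'd\alpha_0(z)u$ both have length $\le Cr$. Hence $k\alpha_0$ varies by at most $Cr$ on the disc. So $A$ is affine near the disc, unless the value of $k\alpha_0$ at the center is within $Cr$ of a breakpoint of $\tau$. Since all letters preserve volume, this excludes a set of measure $\le Cr$.

Afterwards we use \eqref{contract}. The derivative of a letter has norm $\le Ck$. So, in the cycle starting at $F^tx$, the disc reaches each letter, each chart, and $h$ with radius $\le Crk^{-1}2^{-t}$. The relevant singularities of each of these maps lie in at most $Ck$ hyperplanes in a bounded region. This excludes a set of measure $\le Cr2^{-t}$.

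Altogether we lose measure $\le Cr$, which is less than $\kappa$ for small $r$. The remaining points form $\Lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We claim that for large $k$ all positive powers of $F$ are ergodic. Otherwise, for infinitely many $k$ we have $m$, $f$, $b$ and segments $\gamma_k,\gamma'_k$ as in Lemma~\ref{hopf}, all depending on $k$. Choose a density point of $\Lambda_k$, and assume that these points converge to $p\in\overline V$. Then each neighborhood of $p$ meets $\Lambda_k$ in positive measure, for large $k$.

Use orthogonal coordinates $(z,s)\in\Rbb^{n-1}\times\Rbb$ centered at $p$, with the vertical axis parallel to $e$. Standard vectors are expanded, so $E(x)$ contains none, and its angle with $e$ is $\ge\vartheta$. Hence there is $r'>0$, independent of $k$, such that for $x\in\Lambda_k$ with $\abs{x}\le r'$ the disc $\Delta(x)$ contains the graph of an affine function $\varphi_x$, of slope $\le C$, over $\{\abs{z}\le2r'\}$.

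Two of these graphs that meet must coincide. Indeed, in that case $DF^t(x)=DF^t(x')$ for all $t$, and these matrices contract $E(x)+E(x')$, which therefore is not all of $\Rbb^n$. So the affine function $\varphi_x-\varphi_{x'}$ is either identically zero or has no zero in $\{\abs{z}\le2r'\}$. In the latter case its values at any two points of $\{\abs{z}\le r'\}$ differ by a factor of at most $3$. It follows that sliding along the graphs is a bi-Lipschitz correspondence between any two nearly vertical segments that lie over $\{\abs{z}\le r'\}$ and cross them.

Choose $J$, and then $\delta'$, so small that Proposition~\ref{spread} applies and that the members of $\Rcal$ are segments of this kind, crossing the graphs of all $x\in\Lambda_k$ with $\abs{x}\le\delta'$. Apply the proposition to $(\gamma_k)$ and then to $(\gamma'_k)$. For some large $k$ and some multiple $t$ of $m$, we find $\omega,\omega'\in\Rcal$ with $\omega\subseteq F^t\gamma_k$ and $\omega'\subseteq F^t\gamma'_k$. Since $f^+$ is $F^m$-invariant, $f^+<b$ almost everywhere on $\omega$, and $f^+>b$ almost everywhere on $\omega'$.

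The union of our graphs contains a set of positive measure. By the Fubini theorem it meets some vertical line, and hence also $\omega$, in a set of positive outer measure. The correspondence between $\omega$ and $\omega'$ preserves nullsets. Therefore some graph meets $\omega$ at a point where $f^+<b$, and $\omega'$ at a point where $f^+>b$. But the forward images of a disc shrink, so $f^+$ is constant on it. This contradiction proves the claim.

At the points of $\Lambda_k$ the derivative contracts a hyperplane exponentially and, by Lemma~\ref{cones}, expands the standard vectors exponentially. By ergodicity, $F$ has almost everywhere one positive and $n-1$ negative Lyapunov exponents. By (KS), $F$ is Bernoulli.
\end{proof}

\begin{remark}
A boundary block needs two independent directions tangent to $\partial M$, and this is why our proof does not cover the square. Bernoulli automorphisms of $\Free_2$ exist by~\cite{Bernoulli}, but we leave open whether they are dense.
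\end{remark}

\end{document}
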